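# The Lorenz system is gradient-like exactly up to its homoclinic bifurcation when 3σ is close to 2β+1

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the exact boundary of global stability of the Lorenz system for an unbounded open set of parameters $(\sigma,\beta)$. Suppose that $\beta$ is bounded away from zero and that $\delta=(3\sigma-2\beta-1)/(\sigma+1)$ is positive and small. Then every trajectory converges to a stationary point if and only if $\rho\le\rho_h$, where $\rho_h\sim 9\beta^2/(4\sigma\delta^2)$ is the first homoclinic bifurcation value. The previous criterion for these parameters stops short of $\rho_h$ by a factor of order $\delta^{-2}$. The proof combines a logarithmic auxiliary function with estimates for trajectories passing near the origin, and uses no computation. The classical pair $\sigma=10$, $\beta=8/3$ lies outside our set, and we do not enlarge the interval $0\le\rho\le12$ which Parker obtained for it.

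## I. Introduction

The simplest long-time behaviour of a dissipative system is that every trajectory settles on an equilibrium. A Lyapunov function can establish this over some range of parameters, but it rarely shows where that range really ends. Bifurcation theory can show where a periodic orbit is born, but not that no other orbit was present beforehand. An exact threshold requires the two arguments to meet.

We consider this question for the Lorenz equations [1],

$$\dot x_1=\sigma(x_2-x_1),\qquad \dot x_2=x_1(\rho-x_3)-x_2,\qquad \dot x_3=x_1x_2-\beta x_3,\tag{1}$$

with $\sigma,\beta>0$ and $\rho\ge0$. For $\rho\le1$ the origin attracts everything. For $\rho>1$ it is a saddle with two unstable separatrices $\Gamma_\pm$, and there are two further equilibria $E_\pm$. These are asymptotically stable for every $\rho>1$ if $\sigma<\beta+1$ [2]. The separatrices form homoclinic loops for some $\rho$ if and only if $3\sigma>2\beta+1$, by work of Belykh, Chen and Leonov [3–5]. The first such value $\rho_h$ is the natural candidate for the boundary of global stability.

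The published sufficient conditions do not reach it. Leonov and co-workers proved global stability if $2\sigma\le\beta$ or if

$$\rho<(\beta+1)(\beta+\sigma)/\sigma;\tag{2}$$

see [6,7]. At $\sigma=10$, $\beta=8/3$, this gives $\rho<4.64$, whereas numerically $\rho_h\approx13.926$. For that pair, Parker [8] reached $\rho=12$ by validated sum-of-squares optimisation. His method seeks a function $V$ with $\dot V\ge(x_2-x_1)^2$, which cannot exist at $\rho_h$ itself, as integration around the loop shows.

In this paper we close the gap completely when

$$\delta=\frac{3\sigma-2\beta-1}{\sigma+1}$$

is positive and small. The system is then globally stable for all $\rho\le\rho_h$, endpoint included, and for no larger $\rho$. The set covered includes $\beta=8/3$ with $\sigma$ slightly above $19/9$, and $\sigma=10$ with $\beta$ slightly below $29/2$. We know of no earlier published determination of the exact threshold at parameters where it is finite. However, the classical pair has $\delta=71/33$, so the range $12<\rho\le\rho_h$ left by [8] is not settled here.

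Section II constructs the auxiliary function and derives an explicit criterion. Section III locates the homoclinic bifurcation by perturbation from an integrable limit. Section IV treats the remaining values of $\rho$ and assembles the main theorem. Section V discusses the limits of the method.

## II. Mathematical results

**Definition 1.** A system is *globally stable* if each of its trajectories converges to a stationary point.

As in LaSalle's principle and Lemma 1 of [8], we use the fact that a function which is monotone along a trajectory is constant on its $\omega$-limit set. Our function contains a logarithm, in the manner of the Volterra–Goh functions of population dynamics [9]. Its monotonicity rests on the following inequality.

**Lemma 1.** *Let $0<b\le3/2$ and $0<\delta\le\min(1/10,\,b/2)$. Let $u,v>0$, put $A=u-1$, and suppose that $\delta A\le1/5$. Then*

$$\Pi(u,v)=bA\log(uv)+\frac{(v-1)^2}{v}+\delta A\,\frac{v-1}{v}\ \ge 0,$$

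*with equality only at $u=v=1$.*

*Proof.* Write $Q=(v-1)^2/v$. We first show that

$$A\log(uv)\ge-\tfrac25Q.\tag{3}$$

The left side is negative only if $u$ lies between $1$ and $1/v$. We use $|\log s|\le|s-1|/\sqrt s$.

If $v>1$, then $|A|\log(uv)\le\log(1/u)\log(uv)\le\frac14\log^2v\le Q/4$.

If $v<1$, put $z=1/v$, so that $Q=(z-1)^2/z$ and $A/u\le(z-1)/z$. Then

$$A\log\frac zu\le\frac{A(z-u)}{\sqrt{zu}}\le\frac{\sqrt{z-1}}{z}\,\sqrt A\,(z-1-A)\le\frac{2}{3\sqrt3}\,Q.$$

This proves (3). Since $b\le3/2$, it follows that $\Pi>0$ whenever $\delta|A|<\frac25|v-1|$.

Otherwise $|v-1|\le\frac52\delta|A|\le\min(1/2,|A|/4)$. If $A=0$, this forces $v=1$. If $A>0$, then $uv\ge1+A/4$. If $A<0$, then $uv\le1-\frac34|A|$. In both of these cases $A\log(uv)\ge A^2/(4+A)$. The last two terms of $\Pi$ sum to at least $-\delta^2A^2/(4v)\ge-\delta^2A^2/2$. Finally $\delta^2(4+A)\le\frac35\delta<2b$, so $\Pi>0$. ∎

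### A. Application to the Lorenz system

For $\rho>1$ we use a version of the standard Duffing form of (1). Put

$$\kappa^2=\sigma(\rho-1)+\frac{(\sigma+1)^2}{4},\qquad \epsilon=\frac{\sigma+1}{\kappa},\qquad b=\frac{\beta}{\sigma+1},\qquad c=\frac{1+\delta}{2},$$

$$x=\frac{x_1}{\sqrt2\,\kappa},\qquad y=\frac{\sigma x_2-\frac12(\sigma-1)x_1}{\sqrt2\,\kappa^2},\qquad w=\frac{\sigma x_3-\frac12x_1^2}{\kappa^2}.$$

With $\kappa t$ as the new time, (1) becomes

$$\dot x=y-\tfrac\epsilon2x,\qquad \dot y=x(1-w-x^2)-\tfrac\epsilon2y,\qquad \dot w=\epsilon(cx^2-bw).\tag{4}$$

As $\rho$ increases from $1$ to $\infty$, $\epsilon$ decreases from $2$ to $0$. From now on we assume

$$0<\delta\le\min(1/10,\,b/2).\tag{5}$$

Since $b+c=2\sigma/(\sigma+1)$, we have $b<3/2$. Also $\delta<1$ means that $\sigma<\beta+1$, so $E_\pm$ are asymptotically stable.

The energy $H=y^2-x^2(1-w)+\frac12x^4$ satisfies

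$$\dot H=-\epsilon H+\epsilon x^2\left(\tfrac\delta2x^2-bw\right).\tag{6}$$

The system is dissipative [1]. Its global attractor $\mathcal A$ is the compact union of all bounded complete trajectories, and contains every $\omega$-limit set.

**Lemma 2.** *On $\mathcal A$ we have $w\ge0$, $x^2\le9/4$ and $y^2\le3/4$.*

*Proof.* The function $e^{\epsilon bt}w$ is nondecreasing and tends to zero as $t\to-\infty$, so $w\ge0$. Hence $H\ge y^2+\frac12x^4-x^2\ge\frac14x^4-1$, and (6) gives $\dot H\le\epsilon[2\delta-(1-2\delta)H]$. On a bounded complete trajectory this implies $H\le2\delta/(1-2\delta)\le1/4$. The bounds on $x$ and $y$ follow. ∎

**Proposition 1.** *Let $\Lambda$ be a compact invariant set on which*

$$\delta cx^2\le\left(\delta+\tfrac15\right)bw.\tag{7}$$

*Then every trajectory in $\Lambda$ other than the origin keeps the sign of $x$ and converges to $E_+$ or $E_-$. Consequently, any trajectory whose $\omega$-limit set satisfies (7) converges to a stationary point.*

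*Proof.* By (5) and (7), $\frac\delta2x^2\le\frac13bw$. Thus, wherever (7) holds,

$$\dot H\le-\epsilon H-\tfrac23\epsilon bx^2w.\tag{8}$$

Integrating from $t=-\infty$ shows that $H<0$ at a point of $\Lambda$ unless $x$ vanishes on its whole past. In that case $y$ vanishes too, and boundedness forces $w=0$. So $H<0$ on $\Lambda\setminus\{0\}$, and there $x\ne0$ and $w>0$.

On this set define the positive quantities

$$u=\frac{cx^2}{bw},\qquad v=-\frac{2cH}{bwx^2},$$

and put $A=u-1$. Then $uv=-2c^2H/(bw)^2$, and (4) and (6) give

$$\dot w=\epsilon bwA,\qquad \frac{d}{dt}\log(-H)=\epsilon\left(\frac{1-\delta A}{v}-1\right),\qquad \frac{d}{dt}\frac yx=\frac{bw}{2c}(v-u).$$

Our auxiliary function is

$$\Phi=w\left[\log(uv)+2+\frac{2c}{b}\right]+\frac{2c\epsilon}{b}\,\frac yx.$$

Using $2c=1+\delta$, we find that $\dot\Phi=\epsilon w\,\Pi(u,v)$. Condition (7) says that $\delta A\le1/5$, so Lemma 1 applies.

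A trajectory in $\Lambda\setminus\{0\}$ cannot tend to the origin. Indeed, (8) gives $|H(t)|\ge|H(0)|e^{-\epsilon t}$ for $t\ge0$. On the stable manifold of the origin, however, $(x,y)$ solves a linear system whose matrix tends to one with eigenvalues $-\epsilon/2\pm1$. It therefore decays at every rate below $1+\epsilon/2$, and $H=o(e^{-\epsilon t})$.

The trajectory thus has a limit point $P\ne0$, and $\Phi$ is constant on the orbit of $P$. By Lemma 1, $u=v=1$ on that orbit. Then $w$ and $x$ are constant, so $P=E_\pm$. Both assertions now follow from the asymptotic stability of $E_\pm$. ∎

This already gives an explicit criterion.

**Proposition 2.** *If (5) holds and $\delta(2-\epsilon)\le\epsilon b/5$, then (4) is globally stable, and $\Gamma_+$ stays in $x>0$ and converges to $E_+$.*

*Proof.* We verify (7) on $\mathcal A$. Let $H_m\ge0$ be the maximum of $H$ on $\mathcal A$. Put $U=x^2-\gamma w$, where $\epsilon c\gamma=2-\epsilon+\epsilon b$. Since $2xy\le x^2+y^2\le2x^2+H$ on $\mathcal A$,

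$$\dot U\le H-\epsilon bU,\qquad\text{and so}\qquad U\le H_m/(\epsilon b).$$

The hypothesis gives $\delta c\gamma\le(\delta+\frac15)b$, and in particular $\delta\gamma/2\le b$. Hence $\frac\delta2x^2-bw\le\frac\delta2U$. By (6) and Lemma 2,

$$H_m\le\frac{9\delta}{8\epsilon b}\,H_m.$$

Now $\delta/(\epsilon b)\le1/2$, by the hypothesis if $\epsilon\le1$ and by (5) if $\epsilon\ge1$. So $H_m=0$ and $U\le0$, which implies (7). ∎

In the original parameters, the hypothesis reads

$$\rho\le1+\frac{\beta}{10\sigma\delta}\left(\frac{\beta}{10\delta}+\sigma+1\right).\tag{9}$$

For example, at $\sigma=10$, $\beta=14.4$ it allows $\rho\le715$, while (2) stops below $38$. The hypothesis holds whenever $\epsilon\ge10\delta/b$, so for small $\delta$ only small values of $\epsilon$ remain.

The next result supplies the converse direction.

**Proposition 3.** *If (5) holds and $\Gamma_+$ enters $x<0$, then (4) is not globally stable.*

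*Proof.* Let $\mathcal N$ be the set of points whose forward orbits stay in $x>0$ and converge to $E_+$. It is open and nonempty. It is not the whole half-space, since it omits the initial part of $\Gamma_+$. So it has a boundary point $P$ with $x>0$.

The forward orbit of $P$ has $x\ge0$. A zero of $x$ would therefore be a zero of $y$ as well, which is impossible because the $w$-axis is invariant. Since $P\notin\mathcal N$, the orbit does not converge to $E_+$.

Under global stability it would have to converge to the origin. Orbits starting in $\mathcal N$ close to $P$ would then pass arbitrarily near the saddle, and leave it arbitrarily near $\Gamma_+$ or $\Gamma_-$. Both separatrices visit $x<0$, which contradicts the definition of $\mathcal N$. ∎

## III. Perturbation from the integrable limit

Fix $b_0>0$, and let $b\in[b_0,3/2]$, with $\epsilon$ and $\delta$ small. Below, $C$ and $k,k_1,k_2,\dots$ are positive constants independent of $\epsilon$, $\delta$ and $b$, as are the constants in $O(\cdot)$. The values of $C$ and $k$ may change from line to line.

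At $\epsilon=0$, both $H$ and $w$ are conserved. Each point of the $w$-axis with $w<1$ has the homoclinic orbit

$$x=\sqrt{2(1-w)}\ \mathrm{sech}\big(\sqrt{1-w}\,t\big).\tag{10}$$

Perturbation from this limit is classical [2,3,10,11]. We claim no novelty for the Melnikov calculation below, but we need it with uniform estimates.

### A. Coordinates near the origin

At $\epsilon=0$ the segment $\{x=y=0,\ |w|\le1/4\}$ consists of equilibria with transverse eigenvalues $\pm\sqrt{1-w}$. The axis stays invariant for every $\epsilon$. By Fenichel's theorems [12,13], for small $\epsilon$ the segment has locally invariant stable and unstable manifolds. These manifolds, and the strong unstable fibre of the origin, have any prescribed finite smoothness jointly in the variables and parameters. We choose them to respect the symmetry $(x,y)\mapsto(-x,-y)$.

Straightening the two manifolds gives coordinates $(\xi,\eta,w)$, with $\xi=x+y$ and $\eta=x-y$ to leading order. In a small fixed box $B=\{|\xi|,|\eta|,|w|\le r\}$,

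$$\dot\xi=\Lambda_u\xi,\qquad \dot\eta=-\Lambda_s\eta,\qquad \tfrac12\le\Lambda_u,\Lambda_s\le2.\tag{11}$$

In $B$, $x$ is increasing in both $\xi$ and $\eta$, and vanishes when both do. The function $H$ vanishes to second order on the axis, and vanishes on both manifolds when $\epsilon=0$. Therefore

$$H=-a\,\xi\eta+O\big(\epsilon(\xi^2+\eta^2)\big),\qquad \tfrac12\le a\le2.\tag{12}$$

We take $r$ so small that $\dot w<0$ on the face $w=r$ when $\epsilon>0$.

The separatrices leave $B$ along $\eta=0$, $w=\epsilon g(\xi)$, where $g$ is smooth and even and $g(0)=0$. The quantity

$$\omega=w-\epsilon g(\xi)$$

measures the excess of $w$ over its value on the separatrix. We have $\dot\omega=-\epsilon b\omega+\epsilon f$, where $f$ is smooth and vanishes both on $\{\eta=\omega=0\}$ and on $\{\xi=\eta=0\}$. Hence

$$\dot\omega=-\epsilon\big(b+O(|\xi|)\big)\omega+O(\epsilon|\eta|).\tag{13}$$

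### B. The homoclinic bifurcation

A trajectory which leaves $B$ through $\xi=r$, with $\eta$ and $\omega$ small, follows (10). It keeps $x>0$, and returns in bounded time through $\eta=r$, with $w$ changed by $O(\epsilon)$. Let $X(\eta,\omega)$ be the value of $\xi$ on its return. This function is smooth, also in the parameters. At $\epsilon=0$, conservation of $H$ and (12) give $X(0,\omega)=0$ and $\partial_\eta X(0,\omega)>0$.

**Lemma 3.** *There is $\epsilon_1>0$ such that, for all sufficiently small $\delta>0$, there is a value*

$$\epsilon_h=\frac{2\delta}{3b}\big(1+O(\delta)\big)$$

*for which $X(0,0)$ has the sign of $\epsilon-\epsilon_h$ throughout $0<\epsilon\le\epsilon_1$. For $\epsilon_h\le\epsilon\le\epsilon_1$, small $|\eta|$ and small $\omega\ge0$,*

$$k_1\epsilon\omega-C\max(-\eta,0)\ \le\ X(\eta,\omega)\ \le\ C(\epsilon+|\eta|).\tag{14}$$

*Proof.* Suppose that the trajectory leaving at $(r,0)$ with excess $\omega$ returns at $(X,r,w')$. Define the smooth function $m$ by

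$$\epsilon\,m(\omega)=H(0,r,w')-H(X,r,w').$$

By (12), $X(0,\omega)$ equals $\epsilon m(\omega)$ times a factor lying between two positive constants.

On either invariant manifold, $H/\epsilon$ is smooth and vanishes on the axis. By (6), at $\epsilon=0$ its derivative along (10) is $x^2(\frac\delta2x^2-bw)$. Thus

$$m(\omega)\big|_{\epsilon=0}=\int_{-\infty}^{\infty}x^2\left(b\omega-\tfrac\delta2x^2\right)dt=4b\omega\sqrt{1-\omega}-\tfrac83\delta(1-\omega)^{3/2}.$$

In particular $\partial_\omega m\ge k$ when $\omega$, $\epsilon$ and $\delta$ are small.

For $\omega=0$ and $\epsilon>0$, (6) gives the exact formula

$$m(0)=\int_{-\infty}^\infty e^{\epsilon t}x^2\left(bw-\tfrac\delta2x^2\right)dt.$$

Here we integrate along $\Gamma_+$ up to its return at $t=0$, and along the orbit of $(0,r,w')$ afterwards. On this broken path,

$$|x|\le Ce^{-|t|/2},\qquad w(t)=\epsilon c\int_{-\infty}^te^{-\epsilon b(t-s)}x(s)^2\,ds.$$

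Set $\delta=0$ and let $\epsilon\to0$. Dominated convergence gives $m(0)/\epsilon\to\frac b4\big(\int2\,\mathrm{sech}^2t\,dt\big)^2=4b$. By smoothness,

$$m(0)=4b\epsilon-\tfrac83\delta+O(\epsilon^2+\epsilon\delta),$$

and $\partial_\epsilon m(0)\ge k$ for small $\epsilon$ and $\delta$. This gives $\epsilon_h$. The bounds (14) follow from $m(0)\ge0$, $\partial_\omega m\ge k$ and $0<\partial_\eta X\le C$. ∎

At $\epsilon=\epsilon_h$ the separatrix returns with $\xi=0$, so it is a homoclinic orbit in $x>0$. For $\epsilon<\epsilon_h$ it returns with $\xi$ small and negative. It then leaves $B$ through $\xi=-r$ with $\eta$ small, and there $x<0$.

## IV. Trajectories near the separatrix

It remains to treat

$$\epsilon_h\le\epsilon\le10\delta/b.\tag{15}$$

In this range $\epsilon$ and $\delta$ are comparable, and both may be taken as small as we need. Condition (7) can fail only where $w=O(\epsilon)$. The idea is that each circuit of the loop raises $w$ by an amount of order $\epsilon$, and that only a very long stay near the origin can undo this gain.

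Consider a trajectory which does not converge to the origin. If $w\le0$ for all time, then $w=0$ on its limit set, by Lemma 2, and that set is the origin. So $w$ becomes positive, and it then stays positive. After a shift of time we may assume that

$$w>0,\qquad x^2\le3,\qquad y^2\le1\qquad\text{for }t\ge-1.$$

Fix a constant $M\ge1$ such that (7) holds whenever $w\ge M\epsilon$ and $x^2\le3$. Put $L=\epsilon^{-1/2}$.

A *visit* is a maximal time interval spent in $B$. Every visit is finite, since otherwise $\xi=0$ and the trajectory converges to the origin. A visit begins at $|\eta|=r$ or $w=r$, and ends at $|\xi|=r$. We may assume that the trajectory is outside $B$ at $t=0$.

### A. Three estimates

Suppose that $x^2+y^2$ exceeds a fixed positive constant at some instant. Since $\dot x=y-\epsilon x/2$ and $\ddot x$ is bounded, $\int x^2dt\ge k$ on every unit interval containing that instant. We combine this observation with

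$$w(t)=e^{-\epsilon b(t-t_0)}w(t_0)+\epsilon c\int_{t_0}^te^{-\epsilon b(t-s)}x(s)^2\,ds.\tag{16}$$

It follows that each visit begins with $w\ge k_2\epsilon$. Also, by (11), $w$ rises by at most $C\epsilon$ during any part of a visit.

**Lemma 4.** *For every $t_0\ge0$, $w\ge0.9\,w(t_0)$ on $[t_0,t_0+L+1]$. If $w(t_0)\le3M\epsilon$ and the trajectory is outside $B$ at some time in $[t_0,t_0+L]$, then*

$$w(t_0+L+1)\ge w(t_0)+k_3\epsilon.$$

*Proof.* The first claim follows from (16), because $\epsilon L\to0$. For the second, $w\le C\epsilon^{1/2}<r$ throughout the interval, so $x^2+y^2\ge k$ at the time when the trajectory is outside $B$. The integral term of (16) is then at least $k\epsilon$, while the decay of the first term costs $O(\epsilon^{3/2})$. ∎

**Lemma 5.** *If $w\ge2M\epsilon$ and $H\le-\epsilon^7$ at some time, then afterwards $x$ keeps its sign, and the trajectory converges to $E_+$ or $E_-$.*

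*Proof.* As long as $w\ge M\epsilon$, inequality (8) holds. So $H<0$, which implies $x\ne0$ and $w<1$. Let $n=\max(2,1/b_0)$ and $Y=-H/w^n$. Then

$$\dot Y\ge\epsilon(nb-1)Y+\frac{\epsilon x^2}{w}\left(\tfrac23b\,w^{2-n}-ncY\right).$$

Thus $Y$ cannot decrease while $Y\le2b/(3nc)$, and so $Y\ge\epsilon^7$ persists. It follows that $x^2\ge-H\ge\epsilon^{n+7}$.

If the trajectory stayed in $B$ for a time $L$, then (11) would give $x^2\le Ce^{-L/2}$ at the midpoint of that stay. This is therefore impossible while $w\ge M\epsilon$.

Now apply Lemma 4 to consecutive intervals of length $L+1$. If $w\ge2M\epsilon$ at the start of an interval, then $w\ge1.8M\epsilon$ throughout it, and $w\ge2M\epsilon$ again at its end. Hence $w\ge M\epsilon$ for ever, and Proposition 1 applies. ∎

**Lemma 6.** *There is a constant $T_0$ such that every visit of length $T\ge T_0$ ends with*

$$|\eta|\le re^{-T/2},\qquad \omega\ge k_4\,\epsilon\,e^{-2\epsilon T}.$$

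*Proof.* The first bound follows from (11). At the midpoint of the visit, $|\xi|,|\eta|\le re^{-T/4}$ and $w\ge k_2\epsilon e^{-\epsilon T}$. So at that time

$$\omega\ge\epsilon\left(k_2e^{-\epsilon T}-Ce^{-T/4}\right).$$

Over the second half of the visit, $\int|\xi|\,dt\le2r$ and $\int|\eta|\,dt\le2re^{-T/4}$. Integrating (13), we find that the final value of $\omega$ is at least

$$\epsilon\left(\tfrac12k_2e^{-2\epsilon T}-Ce^{-T/4}\right).$$

The first term dominates when $T$ is large and $\epsilon$ is small. ∎

### B. The full result for the Lorenz system

**Proposition 4.** *If $\delta$ is sufficiently small and (15) holds, then (4) is globally stable. If also $\epsilon>\epsilon_h$, then $\Gamma_+$ stays in $x>0$ and converges to $E_+$.*

*Proof.* Take a trajectory as above. Suppose first that it never spends a time $L$ in $B$ starting from a point with $w\le3M\epsilon$. Apply Lemma 4 to consecutive intervals. The value of $w$ at their endpoints rises until it exceeds $3M\epsilon$, and thereafter stays above $2.7M\epsilon$. So eventually $w\ge M\epsilon$, and Proposition 1 gives convergence.

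Otherwise there is a visit of length $T_1\ge L$ which ends with $w=O(\epsilon)$. By symmetry we may assume that it ends at $\xi=r$. Let the later visits have lengths $T_j$, and let them begin with $\xi=\xi_j$ and $w=w_j$. By (14) and Lemma 6,

$$\xi_2\ge k_1k_4\epsilon^2e^{-2\epsilon T_1}-Ce^{-T_1/2}\ge\epsilon^3e^{-2\epsilon T_1}.$$

The second visit therefore has $\xi,\eta>0$ throughout. For such a visit, the negative term in (14) is absent. So, provided that $T_j$ exceeds a fixed constant and $w$ remains small,

$$\epsilon^3e^{-2\epsilon T_j}\le\xi_{j+1}\le C\left(\epsilon+e^{-T_j/2}\right),\tag{17}$$

and the next visit again has $\xi,\eta>0$. Using (11), we obtain

$$\min\left(\tfrac12\log\tfrac1\epsilon,\ \tfrac14T_j\right)-C\ \le\ T_{j+1}\ \le\ 6\log\tfrac1\epsilon+4\epsilon T_j.\tag{18}$$

We iterate these estimates in two stages.

*Long visits.* While $T_j>1/\epsilon$, (18) gives $T_{j+1}\le T_j/2$. Also $w_{j+1}\le e^{-b_0}w_j+C\epsilon$ for $j\ge2$, so $w$ stays $O(\epsilon)$ and the estimates continue to apply. After finitely many steps we reach an index $J$ with

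$$\tfrac12\log\tfrac1\epsilon-C\le T_J\le1/\epsilon.$$

*Short visits.* Fix an integer $N$, independent of $\epsilon$, and consider the next $N$ visits. By (18), their lengths are at most $7\log(1/\epsilon)$, and tend to infinity as $\epsilon\to0$. Meanwhile $w$ stays $O(\epsilon)$, so (17) remains valid. By (16), each of these visits together with the circuit that follows it raises $w$ by at least

$$k\epsilon-O\big(\epsilon^2\log(1/\epsilon)\big)\ge k\epsilon/2,$$

where $k$ does not depend on $N$. Choose $N$ large, and then $\epsilon$ small. One of these visits then begins with $w\ge3M\epsilon$ and $\xi\ge\epsilon^3/2$.

During that visit there is an instant at which $\xi=\eta$. At that instant $w\ge2M\epsilon$, and (12) gives $H\le-\xi^2/4\le-\epsilon^7$. Lemma 5 now proves convergence.

Finally, if $\epsilon>\epsilon_h$, then $\Gamma_+$ returns to $B$ with $0<\xi\le C\epsilon$ and $w=O(\epsilon)$. The same iteration can be started at this visit. It keeps $x>0$ and ends in Lemma 5. ∎

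We can now state the main result.

**Theorem 1.** *For every $\beta_0>0$ there is $\delta_0>0$ with the following property. Let*

$$\beta\ge\beta_0,\qquad 0<\delta=\frac{3\sigma-2\beta-1}{\sigma+1}\le\delta_0.$$

*Then there is a number*

$$\rho_h=\frac{9\beta^2}{4\sigma\delta^2}\big(1+O(\delta)\big),$$

*with error uniform in $\beta\ge\beta_0$, such that the Lorenz system (1) is globally stable if and only if $\rho\le\rho_h$. The separatrix $\Gamma_+$ converges to $E_+$ within $x_1>0$ for $1<\rho<\rho_h$, is homoclinic to the origin at $\rho=\rho_h$, and enters $x_1<0$ for every $\rho>\rho_h$.*

*Proof.* Since $\sigma<\beta+1$, we have $b\ge b_0=\beta_0/(\beta_0+2)$. Choose $\delta_0$ so small that (5), Lemma 3 and Proposition 4 apply, and $10\delta_0/b_0\le\epsilon_1$.

The case $\rho\le1$ is classical [2]. Proposition 2 covers $10\delta/b\le\epsilon<2$, and Proposition 4 covers $\epsilon_h\le\epsilon\le10\delta/b$. For $\epsilon<\epsilon_h$ the separatrix enters $x<0$, so global stability fails by Proposition 3. The value corresponding to $\epsilon_h$ is

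$$\rho_h=\frac1\sigma\left[\frac{(\sigma+1)^2}{\epsilon_h^2}-\frac{(\sigma-1)^2}{4}\right],$$

and Lemma 3 gives the stated expansion. ∎

## V. Conclusion

We have obtained two results on global stability. A logarithmic auxiliary function gives the explicit criterion (9), valid under (5). For small $\delta$, estimates near the separatrix extend this to the exact threshold, which is the first homoclinic bifurcation. At these parameters there are no periodic orbits and no chaos for $\rho\le\rho_h$, and $\rho_h$ exceeds the earlier bound (2) by a factor of order $\delta^{-2}$.

Parker [8] asked whether undiscovered periodic orbits might exist below the homoclinic value, as one possible explanation of why his computations stop short of it. Theorem 1 excludes this for small $\delta$, but not at his parameters. Two things prevent an extension of the proof to them. The inequality of Lemma 1 fails near the equilibria $E_\pm$ when $\delta=71/33$. Also, the classical homoclinic orbit is far from the integrable limit used in Sections III and IV.

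We have not computed $\delta_0$. A validated enclosure of the return map $X$ would be a natural first step towards an explicit value, and towards a proof that joins a sum-of-squares certificate to an analysis near the loop at the classical parameters.

## References

[1] E. N. Lorenz, *Deterministic nonperiodic flow*, J. Atmos. Sci. **20**, 130 (1963).

[2] C. Sparrow, *The Lorenz Equations: Bifurcations, Chaos, and Strange Attractors* (Springer, 1982).

[3] V. N. Belykh, *Bifurcation of separatrices of a saddle of the Lorenz system*, Differ. Uravn. **20**, 1666 (1984).

[4] X. Chen, *Lorenz equations, Part I: Existence and nonexistence of homoclinic orbits*, SIAM J. Math. Anal. **27**, 1057 (1996).

[5] G. A. Leonov, *General existence conditions of homoclinic trajectories in dissipative systems*, Phys. Lett. A **376**, 3045 (2012).

[6] G. A. Leonov, N. V. Kuznetsov, N. A. Korzhemanova and D. V. Kusakin, *Lyapunov dimension formula for the global attractor of the Lorenz system*, Commun. Nonlinear Sci. Numer. Simul. **41**, 84 (2016).

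[7] N. V. Kuznetsov, T. N. Mokaev, O. A. Kuznetsova and E. V. Kudryashova, *The Lorenz system: hidden boundary of practical stability and the Lyapunov dimension*, Nonlinear Dyn. **102**, 713 (2020).

[8] J. P. Parker, *The Lorenz system as a gradient-like system*, arXiv:2401.10649 (2024).

[9] B. S. Goh, *Global stability in many-species systems*, Am. Nat. **111**, 135 (1977).

[10] K. A. Robbins, *Periodic solutions and bifurcation structure at high R in the Lorenz model*, SIAM J. Appl. Math. **36**, 457 (1979).

[11] J. Li and J. Zhang, *New treatment on bifurcations of periodic solutions and homoclinic orbits at high r in the Lorenz equations*, SIAM J. Appl. Math. **53**, 1059 (1993).

[12] N. Fenichel, *Geometric singular perturbation theory for ordinary differential equations*, J. Differential Equations **31**, 53 (1979).

[13] C. K. R. T. Jones, *Geometric singular perturbation theory*, in Lecture Notes in Mathematics **1609**, 44 (Springer, 1995).
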